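\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\newtheorem{conj}[teo]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\pausa}{\medskip\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conv}{Conv}

\title{Universal minimizers of convex potentials\\
and optimal oblique duals for irregular translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

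\begin{document}
\maketitle

\begin{abstract}
Let $g\in L^2(\R)$ have an autocorrelation that is a completely monotone
function of the squared distance. This includes the Gaussian, Mat\'ern and
totally positive generators of every width. We show that the integer
translates of $g$ minimize every convex potential at once, among the
translates along sets of density one with at most two points in each open
unit interval. In particular, no displacement of the integers within their
cells improves any convex potential. This extends the universal optimality
of $\Z$, for these sets, from pair energies to the whole spectrum of the
Gramian. The proof rests on an exact majorization theorem for points on a
circle. We deduce that the canonical dual of the integer translates is
optimal among the oblique duals of all these systems. For totally positive
generators we also show that $\Z$ has the best Riesz bounds among all sets
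of density one. In dimension two or more, no lattice has these properties.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $g\in L^2(\R)$ and let $\Lambda\subset\R$ be a discrete set. The
translates $E(g,\Lambda)=\{g(\cdot-x)\}_{x\in\Lambda}$ describe the samples
of a filtered signal, or a train of pulses sent at the instants $\Lambda$.
The stability of the corresponding encoding and decoding is governed by the
spectrum of the Gramian
$$
\big(K(x-y)\big)_{x,y\in\Lambda}\ ,\qquad
K(x)=\int_\R|\hat g(\xi)|^2e^{2\pi ix\xi}\,d\xi\ ,
$$
which one would like to be as concentrated as possible.

\pausa
For finite families, concentration is measured by the frame potential of
Benedetto and Fickus \cite{BF} and by the convex potentials of Massey and
Ruiz \cite{MR}. Benac, Massey and Stojanoff \cite{BMS} carried these
potentials over to shift invariant systems. They showed that tight frames
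minimize them, and they constructed oblique duals with norm restrictions
that minimize all the non-decreasing ones simultaneously. In their work the
translations form a lattice and the generators are designed. Often the
situation is the opposite one: the generator and the rate are imposed,
tightness is out of reach, and only $\Lambda$ can be chosen. One then has to
ask whether shift invariance is itself optimal. Does the lattice minimize
every convex potential?

\pausa
For the frame potential the answer follows from the theory of point
energies, since this potential is the average of $\sum_yK(x-y)^2$. Indeed,
$\Z$ minimizes the pair energy of every completely monotone function of the
squared distance (Ventevogel and Nijboer \cite{VN}, Cohn and Kumar
\cite{CK}). This property is called {\it universal optimality}. It is shared
by the regular polygons \cite{CK}, by the $E_8$ and Leech lattices
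\cite{CKMRV} and, according to the recent preprint \cite{OAI}, by the
triangular lattice. However, potentials such as the mean squared error, the
entropy or the capacity are not sums over pairs, and these results do not
apply to them. Osting and Marzuola \cite{OM} proposed optimizing spectral
functions over point configurations; they obtained results for regular
simplices, and for certain spectral moments among planar lattices. Chen,
Goldsmith and Eldar \cite{CGE} showed that irregular sampling does not
increase the capacity of a large class of channels, provided that the
preprocessing can be designed as well.

\pausa
In this paper we keep the generator fixed and compare whole spectra. Call
$\Lambda$ {\it uncrowded} if no open interval of length one contains three
of its points. For example, any set with one point in each cell $[m,m+1)$ is
uncrowded; neither separation nor periodicity is required. Our results are
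the following.
\begin{enumerate}
\item If $K$ is a completely monotone function of $x^2$, then $\Z$ minimizes
{\it every} convex potential among the uncrowded sets of density one
(Theorem \ref{main}). There is no condition on the width or the smoothness
of $g$. On the circle this is an exact majorization between finite matrices
(Theorem \ref{circle}).
\item The canonical dual of $E(g,\Z)$ minimizes every non-decreasing convex
potential among all the oblique duals of all these systems (Corollary
\ref{duals}).
\item If $g$ is totally positive, then $\Z$ has the best lower and upper
Riesz bounds among {\it all} sets of upper density at least one (Theorem
\ref{riesz}).
\item In $\R^k$ with $k\ge2$, every lattice is beaten by an arbitrarily
small periodic perturbation, for a suitable Gaussian and a suitable convex
potential (Theorem \ref{higher}). So item 1 has no analogue for $E_8$ or the
Leech lattice, although they are universally optimal.
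\end{enumerate}
We have not been able to remove the word ``uncrowded'' from item 1; see
Conjecture \ref{conj}.

\pausa
To prove item 1 we test the Gramian against the projection onto the sampled
trigonometric polynomials of a given degree. This projection depends
nonlinearly on the points, but it satisfies simple inequalities both in
frequency and in space. We then split the kernel into two parts, one adapted
to each kind of inequality. The idea of building such a splitting by Newton
interpolation of a completely monotone function, with positive definite
partial products, is due to Cohn and Kumar \cite{CK}. Here we interpolate on
the Fourier side, at the edges of the aliased copies of a frequency band.

\pausa
Section \ref{prelim} contains the preliminaries. In Section \ref{pot} we
state the main theorem and reduce it to periodic configurations, which are
treated in Section \ref{fine}. Section \ref{app} deals with oblique duals,
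Riesz bounds and higher dimensions. The splitting of the kernel is
constructed in the Appendix.

\section{Preliminaries}\label{prelim}

\noindent{\bf General notation.}
We write $\I_N=\{1,\dots,N\}$, $\T=[-1/2,1/2)$ and
$\hat g(\xi)=\int g(x)e^{-2\pi ix\xi}dx$. For a Hermitian matrix $G$,
$\lambda(G)$ is its list of eigenvalues in non-increasing order, $\Phi_D(G)$
is the sum of the first $D$ of them, and $\|G\|_1$ is its trace norm. For an
even function $K$ and a finite set $Y$, we put $K[Y]=(K(x-y))_{x,y\in Y}$.
We denote by $\Conv$ the set of convex functions $\varphi:(0,\infty)\to\R$,
extended by $\varphi(0)=\varphi(0^+)\in(-\infty,\infty]$.

\subsection{Majorization}

The following facts can be found in \cite{Bh}. For Hermitian matrices
$G_0,G$ of size $N$, the relation $\lambda(G_0)\prec\lambda(G)$ means that
$\Phi_D(G_0)\le\Phi_D(G)$ for $D\in\I_N$, with equality for $D=N$. It
implies $\tr\varphi(G_0)\le\tr\varphi(G)$ for convex $\varphi$. By Ky Fan's
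principle, $\tr(QG)\le\Phi_D(G)$ for every orthogonal projection $Q$ of rank
$D$. By Lidskii's theorem, for Lipschitz $\varphi$,
\begin{equation}\label{lidskii}
|\tr\varphi(G)-\tr\varphi(G_0)|\le{\rm Lip}(\varphi)\,\|G-G_0\|_1
\le{\rm Lip}(\varphi)\sum_{a,b}|(G-G_0)_{ab}|\ .
\end{equation}

\subsection{Generators and their translates}

Given $g\in L^2(\R)$, let $K=K_g$ be as in the Introduction and let
$$
\sigma_g(\omega)=\sum_{m\in\Z}|\hat g(\omega+m)|^2\ ,\qquad\omega\in\T\ .
$$
This is the fiber Gramian of $E(g,\Z)$ (see \cite{RS}). It is integrable,
and its Fourier coefficients are the values of $K$ on $\Z$.

\begin{fed}
We write $g\in\cM$ if there is a finite positive measure $\nu\ne0$ on
$(0,\infty)$ with
\begin{equation}\label{mixture}
K_g(x)=\int e^{-sx^2}\,d\nu(s)\ .
\end{equation}
By Bernstein's theorem this means that $g\neq0$ and $K_g(x)=f(x^2)$ with $f$
completely monotone, that is, $(-1)^kf^{(k)}\ge0$ on $(0,\infty)$ for all
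$k\geq 0$. Equivalently, $|\hat g(\xi)|^2$ is a nonzero completely monotone
function of $\xi^2$. In this case $\sigma_g$ is bounded away from zero.
\end{fed}

\begin{exa}\label{examples}
The class $\cM$ is invariant under dilations. It contains the Gaussians, the
Mat\'ern generators $|\hat g(\xi)|^2=(1+\xi^2)^{-\beta}$ with $\beta>1/2$,
and the generators with $K(x)=e^{-|x|^\beta}$, $0<\beta\le2$, or
$K(x)=(1+x^2)^{-\beta}$, $\beta>0$.

A nonzero $g\in L^1(\R)$ is {\it totally positive} if
$\det(g(x_a-y_b))\ge0$ whenever $x_1<\dots<x_n$ and $y_1<\dots<y_n$; see
\cite{GRS} for the role of these functions in sampling theory. By
Schoenberg's theorems \cite{Sch}, such functions decay exponentially, are
closed under convolution, and satisfy
$$
|\hat g(\xi)|^2=Ce^{-\gamma\xi^2}\prod_i(1+\delta_i^2\xi^2)^{-1}\ ,
\qquad\gamma\ge0\ ,\quad0<\gamma+\sum_i\delta_i^2<\infty\ .
$$
Hence they belong to $\cM$. Moreover, convolution with a totally positive
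function does not increase the number of sign changes.
\end{exa}

\section{Convex potentials for irregular translates}\label{pot}

Let $\Lambda\subset\R$ be locally finite and put
$\Lambda_L=\Lambda\cap[-L,L]$. We say that $\Lambda$ has {\it density one}
if $\#\Lambda_L/2L\to1$ as $L\to\infty$. If $\Lambda=\{x_a\}_{a\in\Z}$ is
listed in increasing order, it is uncrowded exactly when
\begin{equation}\label{uncrowded}
x_{a+2}-x_a\ge1\qquad\text{for every }a\in\Z\ .
\end{equation}

\begin{fed}
Let $\cH=\{h_x\}_{x\in\Lambda}$ be a family in $L^2(\R)$, and let $G_L$ be
the Gramian of $\{h_x\}_{x\in\Lambda_L}$. For $\varphi\in\Conv$, the
{\it convex potential} of $\cH$ is
$$
P_\varphi(\cH)=\liminf_{L\to\infty}\ \frac{\tr\varphi(G_L)}{\#\Lambda_L}\ .
$$
\end{fed}

\begin{teo}[The lattice minimizes every convex potential]\label{main}
Let $g\in\cM$ and let $\Lambda\subset\R$ be an uncrowded set of density one.
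Then, for every $\varphi\in\Conv$,
\begin{equation}\label{eq main}
P_\varphi(E(g,\Lambda))\ \ge\ \int_\T\varphi(\sigma_g(\omega))\,d\omega
\ =\ P_\varphi(E(g,\Z))\ .
\end{equation}
\end{teo}

\noindent
The integral in Eq.~\eqref{eq main} is the convex potential of the shift
invariant system $E(g,\Z)$ as defined in \cite{BMS}. We shall deduce the
theorem from a finite version.

\pausa
Fix $N\ge3$. An {\it $N$-periodic configuration} is a strictly increasing
sequence $X=(x_a)_{a\in\Z}$ with $x_{a+N}=x_a+N$. The regular one is
$X_0=(a)_{a\in\Z}$. We abbreviate $K[X]=K[\{x_1,\dots,x_N\}]$. Let $\cA_N$
be the cone of kernels
\begin{equation}\label{cone}
\cK(x)=\sum_{p\ge0}b_p\cos^{2p}(\pi x/N)\ ,\qquad b_p\ge0\ ,\quad
\sum_pb_p<\infty\ .
\end{equation}
If $\R/N\Z$ is drawn as a circle in the plane, these are the continuous,
completely monotone functions of the squared chordal distance, as considered
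in \cite{CK}.

\begin{teo}[Majorization on the circle]\label{circle}
Let $\cK\in\cA_N$ and let $X$ be an uncrowded $N$-periodic configuration.
Then
$$
\lambda(\cK[X_0])\prec\lambda(\cK[X])\ .
$$
If $b_p>0$ for some $p\ge N-1$, the two spectra coincide only when $X$ is a
translate of $X_0$.
\end{teo}

\noindent
Theorem \ref{circle} is proved in Section \ref{fine}.

\begin{proof}[Proof of Theorem \ref{main}]
Write $K=K_g$ and $\sigma=\sigma_g$.

\pausa
{\it Step 1.} Assume that $\varphi$ is Lipschitz and that the measure $\nu$
in Eq.~\eqref{mixture} is supported in $[\delta,1/\delta]$ for some
$\delta>0$. Let $M=\#\Lambda_L$ and $m=\lceil2|2L-M|\rceil+3$, so that
$m=o(L)$. Add to $\Lambda_L$ the $m$ points
$$
L+1,\ L+\tfrac32,\ \dots,\ L+\tfrac{m+1}2\ .
$$
We obtain $N=M+m$ points $x_1<\dots<x_N$ with
$x_1+N-x_N\ge M-2L+\frac{m-1}2\ge1$. Hence their $N$-periodic extension $X$
is uncrowded. The kernel
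$$
\cK_N(x)=K\Big(\frac N\pi\sin\frac{\pi x}N\Big)
=\int e^{-sN^2/\pi^2}\exp\Big(\frac{sN^2}{\pi^2}\cos^2\frac{\pi x}N\Big)
\,d\nu(s)
$$
belongs to $\cA_N$. By Theorem \ref{circle},
\begin{equation}\label{chordal}
\tr\varphi(\cK_N[X])\ge\tr\varphi(\cK_N[X_0])\ .
\end{equation}
We claim that the absolute values of the entries of $\cK_N[X]-K[X]$ have sum
$o(N)$. Let $d_{ab}={\rm dist}(x_a-x_b,N\Z)$ and fix $r>1$. The $(a,b)$
entries of both matrices lie between $0$ and
$K(0)e^{-\delta(2d_{ab}/\pi)^2}$. Since $X$ is uncrowded, the pairs with
$d_{ab}>r$ contribute at most $N\varepsilon(r)$, where $\varepsilon(r)$ is
independent of $N$ and tends to $0$ as $r\to\infty$. There are $O(r^2)$
pairs with $d_{ab}\le r$ and $d_{ab}\ne|x_a-x_b|$. On the remaining $O(rN)$
pairs the difference tends to $0$ uniformly as $N\to\infty$. This proves the
claim, which applies to $X_0$ as well.

The entries of $K[X]$ in the $m$ added rows and columns have sum $O(m)$.
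Therefore Eqs.~\eqref{lidskii} and \eqref{chordal} give
$$
\tr\varphi(K[\Lambda_L])\ge\tr\varphi(K[X_0])-o(N)\ .
$$
Now $K[X_0]$ is the $N\times N$ Toeplitz matrix with continuous symbol
$\sigma$. By Szeg\H o's limit theorem,
$N^{-1}\tr\varphi(K[X_0])\to\int_\T\varphi(\sigma)$. Since $N/M\to1$, the
inequality in Eq.~\eqref{eq main} follows.

\pausa
{\it Step 2.} Let $\nu$ be arbitrary and $\varphi$ Lipschitz. Let $K_\delta$
and $\sigma_\delta$ correspond to the restriction of $\nu$ to
$[\delta,1/\delta]$, and let $\varepsilon_\delta$ be the remaining mass of
$\nu$. The kernel $K-K_\delta$ is positive definite and
$\sigma\ge\sigma_\delta$, so
$$
\|K[\Lambda_L]-K_\delta[\Lambda_L]\|_1=\varepsilon_\delta\,\#\Lambda_L\ ,
\qquad\|\sigma-\sigma_\delta\|_{L^1(\T)}=\varepsilon_\delta\ .
$$
The inequality follows from Step 1 and Eq.~\eqref{lidskii}, letting
$\delta\to0$.

\pausa
{\it Step 3.} Any $\varphi\in\Conv$ is the increasing limit on $(0,\infty)$
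of functions $\varphi_n$, each a maximum of finitely many supporting lines.
These are Lipschitz and satisfy $\varphi_n\le\varphi$ on $[0,\infty)$.
Step 2 and monotone convergence give the inequality in general.

\pausa
It remains to check that $P_\varphi(E(g,\Z))\le\int_\T\varphi(\sigma)$. The
eigenvalues of the $N\times N$ Toeplitz matrix with symbol $\sigma$ are
$\int_\T\sigma|u_i|^2$, for orthonormal trigonometric polynomials $u_i$ with
$\sum_{i\in\I_N}|u_i|^2=N$. So this follows from Jensen's inequality.
\end{proof}

\section{Spectral structure of periodic configurations}\label{fine}

Throughout this section $X$ is an $N$-periodic configuration, $N\ge3$, and
matrix indices are read modulo $N$. For $n\in\Z$ consider the unit vector
$$
e_n=N^{-1/2}\big(e^{2\pi inx_a/N}\big)_{a\in\I_N}\in\C^N\ .
$$
Let $C_p(x)=\cos^{2p}(\pi x/N)$ and $s_p(n)=4^{-p}\binom{2p}{p+n}$, which
vanishes for $|n|>p$. Then
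\begin{equation}\label{fourier}
C_p(x)=\sum_{n\in\Z}s_p(n)e^{2\pi inx/N}\qquad\text{and}\qquad
C_p[X]=N\sum_{n\in\Z}s_p(n)\,e_ne_n^*\ .
\end{equation}

\subsection{Low-pass projections}

Let $j\ge0$ be an integer with $D=2j+1<N$. We denote by $Q$ the orthogonal
projection onto ${\rm span}\{e_n:|n|\le j\}$, and by $Q^0$ the corresponding
projection for $X_0$. A nonzero trigonometric polynomial of degree at most
$j$ has at most $2j$ zeros per period, so $Q$ has rank $D$. Its entries are
real. The next lemma is a form of the classical separation property of
Christoffel--Darboux kernels.

\begin{lem}\label{adjacent}
For every $a$ we have $Q_{a,a+1}\ge0$.
\end{lem}

\begin{proof}
Let $\beta(x)\in\R^D$ be the row of values at $x$ of a basis of the real
$N$-periodic trigonometric polynomials of degree at most $j$. Let $B$ be the
matrix with rows $\beta(x_1),\dots,\beta(x_N)$, so that
$Q=B(B^tB)^{-1}B^t$. For $J\subset\I_N$ with $\#J=2j$, let $p_J(x)$ be the
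determinant with rows $\beta(x)$ and $\beta(x_c)$, $c\in J$. The
Cauchy--Binet formula, applied to the cofactors of $B^tB$, gives
$$
\det(B^tB)\,Q_{ab}=\sum_Jp_J(x_a)\,p_J(x_b)\ .
$$
Each $p_J$ has degree at most $j$ and vanishes at the $2j$ points $x_c$,
$c\in J$. Unless it is identically zero, it has no other zeros modulo $N$.
So it does not change sign on $[x_a,x_{a+1}]$, and every term is
non-negative when $b=a+1$.
\end{proof}

\begin{lem}\label{regular}
Let $\cK\in\cA_N$. For $X=X_0$ the vectors $e_n$, $n\in\Z/N\Z$, form an
orthonormal basis of eigenvectors of $\cK[X_0]$. The eigenvalues $\mu(n)$
satisfy $\mu(-n)=\mu(n)$ and
$\mu(0)\ge\mu(1)\ge\dots\ge\mu(\lfloor N/2\rfloor)$. In particular,
$\Phi_D(\cK[X_0])=\tr(Q^0\cK[X_0])$.
\end{lem}

\begin{proof}
The matrix is a symmetric circulant, so only the monotonicity needs a proof,
and we may take $\cK=C_p$. By Eq.~\eqref{fourier} its eigenvalues are
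$\mu_p(n)=N\sum_ms_p(n+mN)$. Put $d_p(n)=\mu_p(n)-\mu_p(n+1)$ and
$n_*=\lfloor N/2\rfloor$. Clearly $d_0(n)\ge0$ for $0\le n<n_*$, and
$$
4\,d_{p+1}(n)=d_p(n-1)+2\,d_p(n)+d_p(n+1)\ .
$$
Moreover $d_p(-1)=-d_p(0)$, while $d_p(n_*)$ equals $0$ for odd $N$ and
$-d_p(n_*-1)$ for even $N$. By induction on $p$, $d_p(n)\ge0$ for
$0\le n<n_*$.
\end{proof}

\subsection{A trace identity and the majorization theorem}

The following proposition provides the splitting of the kernel. Its proof is
given in the Appendix.

\begin{pro}\label{aux}
Let $p\ge0$ and $0<q<N/2$ be integers. There is a continuous even function
$R\ge0$ on $\R$, vanishing outside $(-1,1)$ and with
$\hat R(\xi)=O(\xi^{-4})$, such that $h(n)=s_p(n)-\hat R(n/N)$ satisfies,
for $n\in\Z$:
\begin{enumerate}
\item $h(n)\le0$ if $|n-mN|\le q$ for some integer $m\ne0$;
\item $h(n)\ge0$ if $|n-mN|\ge q$ for every integer $m\ne0$.
\end{enumerate}
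If $p\ge N-q$, then $R>0$ on $(-1,1)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{circle}]
Fix $p\ge0$ and $D=2j+1<N$. Let
$$
F(n)=\|Qe_n\|^2=\frac1N\sum_{a,b\in\I_N}Q_{ab}\,e^{2\pi in(x_b-x_a)/N}\ .
$$
Then $0\le F\le1$, and $F(n)=1$ for $|n|\le j$. For $X_0$ this function is
the indicator $\chi$ of $\{-j,\dots,j\}+N\Z$. By Eq.~\eqref{fourier},
$\tr(Q\,C_p[X])=N\sum_ns_p(n)F(n)$.

Take $q=\max\{j,1\}$, so that $0<q<N/2$ and $j\le q\le j+1$. Let $R$ and $h$
be given by Proposition \ref{aux}, and put $R_N(x)=\sum_mR(x+mN)$. By
Poisson summation,
$$
\sum_n\hat R(n/N)F(n)=\sum_{a,b}Q_{ab}R_N(x_a-x_b)
=D\,R(0)+\sum_{a\ne b}Q_{ab}R_N(x_a-x_b)\ .
$$
For $X_0$ the last sum is zero. Subtracting, we obtain the identity
\begin{equation}\label{identity}
\frac{\tr(Q\,C_p[X])-\tr(Q^0C_p[X_0])}N
=\sum_{n\in\Z}h(n)\big(F(n)-\chi(n)\big)
+\sum_{a\ne b}Q_{ab}R_N(x_a-x_b)\ .
\end{equation}
We check that every term on the right is non-negative. In the first sum
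there are three cases.
\begin{itemize}
\item If $|n|\le j$, then $F(n)=\chi(n)$.
\item If $|n|>j$ and $\chi(n)=1$, then $|n-mN|\le j\le q$ for some $m\ne0$.
So $h(n)\le0$, and also $F(n)-\chi(n)\le0$.
\item If $\chi(n)=0$, then $|n-mN|\ge j+1\ge q$ for all $m$. So $h(n)\ge0$,
and also $F(n)-\chi(n)\ge0$.
\end{itemize}
In the second sum, $R_N(x_a-x_b)\ne0$ implies that $|x_a-x_{b+mN}|<1$ for
some $m$. By Eq.~\eqref{uncrowded} this forces $b\equiv a\pm1$ modulo $N$,
and then $Q_{ab}\ge0$ by Lemma \ref{adjacent}.

Multiply Eq.~\eqref{identity} by $b_p$ and sum over $p$. Since $Q$ does not
depend on $p$, Ky Fan's principle and Lemma \ref{regular} give
\begin{equation}\label{odd}
\Phi_D(\cK[X])\ge\tr(Q\,\cK[X])\ge\tr(Q^0\cK[X_0])=\Phi_D(\cK[X_0])
\end{equation}
for every odd $D<N$. For $D=N$ both extremes equal $N\cK(0)$. Finally, let
$D<N$ be even. For every Hermitian matrix,
$\Phi_D\ge\frac12(\Phi_{D-1}+\Phi_{D+1})$. For $\cK[X_0]$ this is an
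equality, because $\lambda_D=\lambda_{D+1}=\mu(D/2)$. Hence
$\Phi_D(\cK[X])\ge\Phi_D(\cK[X_0])$ in this case too, and the majorization
is proved.

Suppose that the spectra coincide and that $b_p>0$ for some $p\ge N-1$. Then
equality holds in Eq.~\eqref{odd} for $D=1$, so the right side of
Eq.~\eqref{identity} vanishes for this $p$ and $j=0$. In this case
$Q_{ab}=1/N$ and $R>0$ on $(-1,1)$. Thus every gap $x_{a+1}-x_a$ is at least
$1$. Since $N$ consecutive gaps add up to $N$, they all equal $1$.
\end{proof}

\noindent
Identity \eqref{identity} holds for every $X$. Condition \eqref{uncrowded}
was needed only for the sign of its last sum, and only for $j\ge1$: the
entries $Q_{ab}$ between non-adjacent points can be negative.

\begin{conj}\label{conj}
Theorems \ref{main} and \ref{circle} hold without condition
\eqref{uncrowded}.
\end{conj}

\noindent
Theorem \ref{riesz} below supports this at both ends of the spectrum.

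\section{Applications and complements: optimal duals and Riesz bounds}
\label{app}

\subsection{Optimal oblique duals}

Suppose that $E(g,\Lambda)$ is a Riesz basis of its closed span
$\mathcal W$, and that $\mathcal V\oplus\mathcal W^\perp=L^2(\R)$. An
oblique $\mathcal V$-dual is a frame $\{h_x\}_{x\in\Lambda}$ for
$\mathcal V$ such that $f=\sum_x\langle f,h_x\rangle\,g(\cdot-x)$ for
$f\in\mathcal W$. Such a family is biorthogonal to $E(g,\Lambda)$. Hence the
next result optimizes over $\Lambda$ and $\mathcal V$ at the same time. Let
$g^\#$ be given by $\widehat{g^\#}=\hat g/\sigma_g$, so that $E(g^\#,\Z)$ is
the canonical dual of $E(g,\Z)$.

\begin{cor}\label{duals}
Let $g\in\cM$, let $\Lambda$ be uncrowded of density one, and let $\cH$ be
any family in $L^2(\R)$ biorthogonal to $E(g,\Lambda)$. Then, for every
non-decreasing $\varphi\in\Conv$,
$$
P_\varphi(\cH)\ \ge\ \int_\T\varphi(1/\sigma_g)\ =\ P_\varphi(E(g^\#,\Z))\ .
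$$
\end{cor}

\begin{proof}
Project the vectors $h_x$, $x\in\Lambda_L$, orthogonally onto the span of
$E(g,\Lambda_L)$. The result is the dual basis of $E(g,\Lambda_L)$, whose
Gramian is $K[\Lambda_L]^{-1}$. So the Gramian $G_L$ of these $h_x$
satisfies $G_L\ge K[\Lambda_L]^{-1}$, and
$\tr\varphi(G_L)\ge\tr\psi(K[\Lambda_L])$ with $\psi(t)=\varphi(1/t)$. Since
$\psi\in\Conv$, Theorem \ref{main} gives the inequality. The equality is
Szeg\H o's theorem for the bounded symbol $\sigma_{g^\#}=1/\sigma_g$.
\end{proof}

\begin{rem}
With $\varphi(t)=t$, the corollary says that the lattice minimizes the mean
amplification of white noise in the recovery of the coefficients. With
$\varphi(t)=-\log(1+zt)$, Theorem \ref{main} gives
$$
\limsup_{L\to\infty}\frac{\log\det(I+zK[\Lambda_L])}{\#\Lambda_L}
\le\int_\T\log(1+z\sigma_g)\qquad\text{for every }z>0\ .
$$
Thus, among uncrowded sets of density one, regular samples of a stationary
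Gaussian process with covariance $K$ carry the most information, at every
level of white Gaussian measurement noise.
\end{rem}

\subsection{Optimal Riesz bounds among all sets}

Let $A(g,\Lambda)$ be the infimum of the smallest eigenvalue, and
$B(g,\Lambda)$ the supremum of the largest eigenvalue, of the Gramians of
the finite subfamilies of $E(g,\Lambda)$. These are the optimal Riesz
bounds. The upper Beurling density is
$D^+(\Lambda)=\limsup_{L\to\infty}\sup_x\#(\Lambda\cap[x,x+L])/L$.

\begin{teo}[Optimal Riesz bounds]\label{riesz}
Let $g$ be totally positive and let $\Lambda\subset\R$ be any locally finite
set with $D^+(\Lambda)\ge1$. Then
$$
A(g,\Lambda)\le A(g,\Z)=\sigma_g(1/2)\qquad\text{and}\qquad
B(g,\Lambda)\ge B(g,\Z)=\sigma_g(0)\ .
$$
\end{teo}

\noindent
The statement on $B$ is a direct consequence of \cite{CK}. For $A$ we solve
a periodic problem of smoothest interpolation with free nodes, of the kind
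studied by Pinkus \cite{Pi}. Comparing an extremal function with its own
translate is a device from the theory of optimal quadrature (see \cite{Zh}).
We first recall a classical count of zeros.

\begin{lem}\label{zeros}
Let $K$ be totally positive and let $K_t=e^{t\partial^2}K$, $t>0$, be its
heat evolution. Let $v$ be a real periodic measure, made of finitely many
atoms per period and a multiple of Lebesgue measure, with at most $N$ sign
changes per period. If $K_t*v\not\equiv0$, then it has at most $N$ zeros per
period, counted with multiplicity.
\end{lem}

\begin{proof}
Each $K_t$ is totally positive. Apply the variation diminishing property to
the restriction of $v$ to $M$ periods and let $M\to\infty$. This shows that
the real analytic function $U(t,\cdot)=K_t*v$ has at most $N$ sign changes
per period, for every $t>0$. If $U(t,\cdot)$ has a zero of order $m$ at $x$,
then $\varepsilon^{-m}U(t-\varepsilon^2,x+\varepsilon y)$ converges, as
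$\varepsilon\to0$, to a nonzero multiple of the Hermite polynomial
$e^{-\partial^2}y^m$. This polynomial has $m$ simple real zeros. So
$U(t-\varepsilon^2,\cdot)$ changes sign at least $m$ times near $x$, and the
lemma follows.
\end{proof}

\begin{pro}\label{smallest}
Let $K=K_g$ with $g$ totally positive, let $N$ be even and $L>0$, and put
$K^L=\sum_mK(\cdot+mL)$. For any $Y=\{x_1<\dots<x_N\}$ with $x_N<x_1+L$,
$$
\lambda_N(K^L[Y])\le\sum_{m\in\Z}(-1)^mK(mL/N)\ .
$$
\end{pro}

\begin{proof}
The function $K$ is even and totally positive. Since $K_t^L\to K^L$
uniformly as $t\to0$, we may replace $K$ by $K_t$ and use Lemma \ref{zeros}.
All Fourier coefficients of $K^L$ are positive, so $K^L[Y]$ is positive
definite. Let $f=((-1)^a)_{a\in\I_N}$ and
$$
\mathcal E(Y)=\langle K^L[Y]^{-1}f,f\rangle\le N/\lambda_N(K^L[Y])\ .
$$
For equally spaced points, $f$ is an eigenvector with eigenvalue
$\sum_m(-1)^mK(mL/N)$. It is therefore enough to show that equally spaced
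points minimize $\mathcal E$.

Extend the points by $x_{a+N}=x_a+L$. The Cauchy--Schwarz inequality gives
$$
4\le2\big(K^L(0)-K^L(x_{a+1}-x_a)\big)\,\mathcal E(Y)\ .
$$
So $\mathcal E\to\infty$ when a gap closes, and a minimizer $Y$ exists. Let
$(v_a)=K^L[Y]^{-1}f$, extended periodically, and put
$v=\sum_{a\in\Z}v_a\delta_{x_a}$ and $u=K*v$. Then $u(x_a)=(-1)^a$. By Lemma
\ref{zeros}, the $v_a$ are nonzero and alternate in sign. Since
$\partial\mathcal E/\partial x_a=-2v_au'(x_a)$, we get $u'(x_a)=0$ for all
$a$.

Next, $u-1=K*(v-c\,dx)$ with $c=1/\int K$, and this measure has $N$ sign
changes per period. The $N/2$ nodes of even index are double zeros of $u-1$,
so it has no further zeros. The same applies to $u+1$ and the nodes of odd
index. Hence $|u|<1$ away from the nodes.

Let $\tau$ be the smallest gap and let $w(x)=u(x)+u(x+\tau)$. Then $w$ is
the convolution of $K$ with $\sum_av_a(\delta_{x_a-\tau}+\delta_{x_a})$.
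Since $x_{a-1}\le x_a-\tau<x_a$, this measure has at most $N$ sign changes
per period. There are two kinds of gaps.
\begin{itemize}
\item If $x_{a+1}-x_a=\tau$, then $w(x_a)=w'(x_a)=0$.
\item If $x_{a+1}-x_a>\tau$, then
$(-1)^aw(x_a)>0>(-1)^aw(x_{a+1}-\tau)$, so $w$ has a zero in
$(x_a,x_{a+1})$.
\end{itemize}
The first kind occurs. If the second kind occurred too, $w$ would be a
nonzero function with at least $N+1$ zeros per period, contradicting Lemma
\ref{zeros}. So all gaps are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
The function $\sigma_g$ is a mixture of periodized Gaussians, each of which
decreases on $[0,1/2]$ by Jacobi's product formula. So
$A(g,\Z)=\sigma_g(1/2)=\sum_m(-1)^mK(m)$ and
$B(g,\Z)=\sigma_g(0)=\sum_mK(m)$.

Fix $\ell>1$. For arbitrarily large even $N$ there is a set
$Y\subset\Lambda$ of $N$ points with diameter at most $N(1+\ell)/2$. Let
$L=\ell N$. Since $K$ decays exponentially, $\|K^L[Y]-K[Y]\|\to0$ as
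$N\to\infty$. Proposition \ref{smallest} gives
$A(g,\Lambda)\le\sum_m(-1)^mK(m\ell)$.

By \cite[Section 9]{CK}, the lattice $\ell\Z$ has the least energy per point
among the periodic sets of its density, for every rapidly decreasing
completely monotone function of the squared distance. Applied to $Y+L\Z$,
this gives
$$
\lambda_1(K^L[Y])\ge\frac1N\sum_{x,y\in Y}K^L(x-y)\ge\sum_mK(m\ell)\ .
$$
Hence $B(g,\Lambda)\ge\sum_mK(m\ell)$. Now let $\ell\to1$.
\end{proof}

\subsection{Failure in higher dimensions}

The proof of the next result uses generic periodic perturbations of a
lattice, an idea familiar from universal sampling \cite{OU}.

\begin{teo}\label{higher}
Let $k\ge2$, let $\Gamma\subset\R^k$ be a lattice of covolume one and let
$\varepsilon>0$. Let $g_t$ be the Gaussian with
$|\hat g_t(\xi)|^2=e^{-t|\xi|^2}$. There is a periodic set $\Lambda$,
obtained by moving each point of $\Gamma$ by less than $\varepsilon$, such
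that
$$
A(g_t,\Lambda)>A(g_t,\Gamma)\qquad\text{for all large }t\ .
$$
For such $t$, the convex function $\varphi(s)=(A(g_t,\Lambda)-s)^+$ has zero
potential for $\Lambda$ and positive potential for $\Gamma$.
\end{teo}

\begin{proof}
Let $\rho$ be the covering radius of the dual lattice $\Gamma^*$, attained
at $\xi_0$. The fiber Gramian of $E(g_t,\Gamma)$ is the continuous function
$\sigma(\xi)=\sum_{\beta\in\Gamma^*}e^{-t|\xi+\beta|^2}$. Hence
$A(g_t,\Gamma)\le\sigma(\xi_0)\le Ce^{-t\rho^2}$ for $t\ge1$.

The Voronoi cell of $\Gamma^*$ is a polytope of volume one inside the ball
of radius $\rho$. As $k\ge2$, this ball has volume greater than one. Choose
$r'<r<\rho$ such that the ball of radius $r'$ still has volume greater than
one. For a large integer $M$, this smaller ball contains a set
$S\subset M^{-1}\Gamma^*$ with $n=M^k$ elements, and $M^{-1}\Gamma^*$ has a
fundamental domain $\Omega$ inside the ball of radius $r-r'$.

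For $x_1,\dots,x_n\in\R^k$ let
$w(\eta)=(e^{2\pi i\langle\eta,x_a\rangle})_{a\in\I_n}$. Distinct characters
are linearly independent, so $\det(w(\beta))_{\beta\in S}$ is a nonzero real
analytic function of the $x_a$. We can thus make it nonzero with the $x_a$
arbitrarily close to a system of representatives of $\Gamma/M\Gamma$. Let
$\Lambda=\{x_1,\dots,x_n\}+M\Gamma$. By \cite{RS}, $A(g_t,\Lambda)$ is the
infimum over $\xi\in\Omega$ of the smallest eigenvalue of
$$
\frac1n\sum_{\beta\in M^{-1}\Gamma^*}e^{-t|\xi+\beta|^2}\,
w(\xi+\beta)\,w(\xi+\beta)^*\ .
$$
Keep only the terms with $\beta\in S$, and note that
$w(\xi+\beta)=U_\xi w(\beta)$ for a diagonal unitary matrix $U_\xi$. We get
$A(g_t,\Lambda)\ge c\,e^{-tr^2}$, with $c>0$ independent of $t$. Since
$r<\rho$, the first assertion follows. For the second one, $\varphi$
vanishes on the spectra of all finite Gramians of $E(g_t,\Lambda)$, whereas
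$\varphi\circ\sigma>0$ near a minimum of $\sigma$.
\end{proof}

\section{Appendix: construction of the auxiliary function}

Let $\alpha=q/N\in(0,1/2)$, and let
$$
\eta_0=\alpha\ <\ \eta_1=1-\alpha\ <\ \eta_2=1+\alpha\ <\
\eta_3=2-\alpha\ <\ \cdots
$$
be the absolute values of the elements of $\Z+\alpha$. For $k\ge1$ put
$E_k(\xi)=\prod_{i>k}(1-\xi^2/\eta_i^2)$. By the product formula for the
sine,
\begin{equation}\label{product}
E_k(\xi)\,\prod_{i=0}^k\Big(1-\frac{\xi^2}{\eta_i^2}\Big)
=\frac{\sin\pi(\alpha-\xi)\,\sin\pi(\alpha+\xi)}{\sin^2\pi\alpha}\ .
\end{equation}
In particular, $E_k(\xi)=O(\xi^{-4})$ on the real line.

\begin{lem}\label{tails}
For $k\ge1$, $E_k$ is the Fourier transform of a continuous even function
$\rho_k$ that is positive on $(-1,1)$ and vanishes elsewhere.
\end{lem}

\begin{proof}
The $k+1$ elements of $\Z+\alpha$ of least absolute value are
$\beta_l=\gamma-k/2+l$, $0\le l\le k$, where $\gamma=\alpha$ for even $k$
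and $\gamma=\alpha-1/2$ for odd $k$. Notice that $0<|\gamma|<1/2$. Let
$\psi(x)=\cos^k(\pi x)\,e^{2\pi i\gamma x}$ for $|x|\le1/2$, and $\psi(x)=0$
otherwise. The classical formula for the transform of a power of the cosine
gives
$$
\hat\psi(\xi)=\frac{(-1)^kk!}{2^k\pi}\
\frac{\sin\pi(\xi-\beta_0)}{\prod_{l=0}^k(\xi-\beta_l)}\ .
$$
By Eq.~\eqref{product}, $\hat\psi(\xi)\hat\psi(-\xi)=C\,E_k(\xi)$ for a
constant $C$. The left side is the transform of the continuous function
$\theta(x)=\int\psi(y+x/2)\psi(y-x/2)\,dy$. This function vanishes for
$|x|\ge1$, and for $|x|<1$,
$$
\theta(x)=2^{-k}\int_{|y|\le(1-|x|)/2}(\cos2\pi y+\cos\pi x)^k\,
\cos(4\pi\gamma y)\,dy\ .
$$
On the interval of integration, the weight $(\cos2\pi y+\cos\pi x)^k$ is
non-negative, even and decreasing in $|y|$. So it is a positive mixture of
indicators of intervals $[-b,b]$ with $0<b\le1/2$. For these,
$$
\int_{-b}^b\cos(4\pi\gamma y)\,dy=\frac{\sin(4\pi\gamma b)}{2\pi\gamma}>0\ .
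$$
Hence $\theta>0$ on $(-1,1)$ and $C=\int\theta>0$. Take $\rho_k=\theta/C$.
\end{proof}

\noindent
Define a function $S$ on the squares $\{0,1,4,\dots\}$ by $S(n^2)=s_p(n)$.
We denote its divided differences by $S[\,\cdots]$.

\begin{lem}\label{divided}
For distinct squares $u_0,\dots,u_k$ we have
$(-1)^kS[u_0,\dots,u_k]\ge0$.
\end{lem}

\begin{proof}
A divided difference at arbitrary points of an increasing sequence is a
convex combination of divided differences of the same order at consecutive
points. So it suffices to show that, for $n\ge0$,
$$
(-1)^kS[n^2,\dots,(n+k)^2]=\frac{4^{-p}\,(2p)!}{k!\,(p+n+k)!\,(p-n)!}\ ,
$$
where $1/m!=0$ for $m<0$. For $k=0$ this is the definition of $s_p$. The
inductive step follows from $(n+k+1)^2-n^2=(k+1)(2n+k+1)$ and
$$
\frac1{(p+n+k)!\,(p-n)!}-\frac1{(p+n+k+1)!\,(p-n-1)!}
=\frac{2n+k+1}{(p+n+k+1)!\,(p-n)!}\ .
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{aux}]
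For $i\ge1$ let $t_i=(N\eta_i)^2$. These are the squares of the integers
$N-q,\ N+q,\ 2N-q,\dots$ Let $P_M$ be the polynomial of degree less than $M$
that interpolates $S$ at $t_1,\dots,t_M$. For an integer $n$ with
$n^2\notin\{t_1,\dots,t_M\}$,
$$
s_p(n)-P_M(n^2)=(-1)^MS[n^2,t_1,\dots,t_M]\ \prod_{i=1}^M(t_i-n^2)\ .
$$
The factor in front of the product is non-negative by Lemma \ref{divided}.
If $t_M>n^2$, the product is negative exactly when $mN-q<|n|<mN+q$ for some
$m\ge1$. At the nodes the difference is zero. So, for each fixed $n$ and all
large $M$, the number $s_p(n)-P_M(n^2)$ has the signs required of $h(n)$.

Now write $P_M$ in Newton's form, taking the nodes in the order
$t_M,\dots,t_1$:
$$
P_M(t)=\sum_{k=1}^Mc_{k,M}\prod_{i=k+1}^M\Big(1-\frac t{t_i}\Big)\ ,\qquad
c_{k,M}=(-1)^{M-k}S[t_k,\dots,t_M]\prod_{i=k+1}^Mt_i\ .
$$
By Lemma \ref{divided}, $c_{k,M}\ge0$. Also $\sum_kc_{k,M}=P_M(0)\le s_p(0)$,
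and $c_{k,M}=0$ whenever $t_k>p^2$. Hence, along a subsequence of $M$, we
have $c_{k,M}\to c_k\ge0$ for all $k$, and
$$
P_M(n^2)\longrightarrow\sum_{k:\ t_k\le p^2}c_k\,E_k(n/N)
\qquad\text{for every }n\in\Z\ .
$$
By Lemma \ref{tails}, the finite sum $R=\sum_kc_k\rho_k$ has the stated
regularity, support and sign, and items 1 and 2 pass to the limit. Finally,
if $p\ge N-q$ then $\hat R(\eta_1)=s_p(N-q)>0$. So some $c_k$ is positive,
and $R>0$ on $(-1,1)$.
\end{proof}

\end{document}
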